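# An exact St. Petersburg law for hypermeandering spiral waves, with and without phase locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tip of a quasiperiodically hypermeandering spiral wave traces a path whose size is almost surely finite but has infinite mean. We prove that the probability of this size exceeding $x$ is $(K+o(1))/x$, where $K$ is a convergent sum over resonances. The mean size after time $T$ is $(K+o(1))\ln T$, and we find the leading term of every higher moment. These results hold for any number of frequencies. For almost every offset of the rotation rate, they also hold when a single parameter is random, and for nonlinear two-frequency dynamics with all its locking intervals, however strong the nonlinearity. The law has a sharp threshold: frequency distributions that concentrate too strongly near resonances can give heavier tails.

---

The tip of a spiral wave may rotate rigidly, draw a two-frequency flower, or follow a more complicated path called hypermeander [1]. In the quasiperiodic case, Nicol, Melbourne and Ashwin [2] showed that the path is bounded for almost all frequencies. Biktashev and Melbourne [3] found that its size $\sigma_\infty$, as a function of random frequencies, has infinite expectation, like the payoff of the St. Petersburg lottery. They deferred the rigorous proof to a manuscript in preparation. They also gave heuristic and numerical evidence that $\mathbb P[\sigma_\infty>x]\propto1/x$ and that the mean square size grows linearly in time. Phase locking was treated only in the limit of vanishing nonlinearity.

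One resonance suffices to make the expectation infinite. A tail law needs an upper bound on all resonances together, and their amplitudes contain small divisors of their own. We prove such a bound and obtain both predicted laws with exact constants. We then go beyond these predictions, to all moments, to phase locking at full strength, and to the threshold at which the $1/x$ law fails. Proofs are in the Supplementary material.

***The equations of motion*** for the shape $\theta\in\mathbb T^m$, orientation $\varphi$ and tip position $p\in\mathbb C$ form a skew product [3,4],
$$\dot\theta=\eta(\theta),\qquad \dot\varphi=h(\theta),\qquad \dot p=v(\theta)e^{i\varphi}.\tag{1}$$
All functions are $C^\infty$, and lengths are scaled so that $|v|\le1$. Suppose that $\eta$ is a constant Diophantine vector $\omega$. With subscripts denoting Fourier coefficients, put
$$\Phi=\sum_{k\ne0}\frac{h_ke^{ik\cdot\theta}}{ik\cdot\omega},\qquad u=ve^{i\Phi},\qquad A_n=|u_n|,\qquad \Omega_n=h_0+n\cdot\omega .$$
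Then
$$\dot p=\sum_{n\in\mathbb Z^m}A_ne^{i(\Omega_nt+\phi_n)},\qquad \sum_nA_n^2\le1,\tag{2}$$
where the $\Omega_n$ are distinct and only the phases $\phi_n$ depend on the initial data. The path is a sum of epicycles of radii $R_n=A_n/|\Omega_n|$.

Let $\Delta_T=p(T)-p(0)$, and let $\sigma_T$ be the root mean square distance of the tip from its centroid over $[0,T]$. Put $\sigma_\infty=(\sum R_n^2)^{1/2}$. Whenever $\sum R_n<\infty$, we have $\sigma_T\to\sigma_\infty$.

***The mathematical problem.*** We consider three ensembles.

**(A)** The functions $h-h_0$ and $v$ are fixed. The vector $(\omega,h_0)$ has a density $\rho$ that is either uniform on a ball, as in [3], or continuous with compact support.

**(B)** The triple $(\omega,h,v)$ has any joint law such that each $C^r$ norm of $h$ and $v$ has a nonrandom bound and, for some $\beta>1/2$ and some $C,\tau$,
$$\mathrm E\prod_{k\in J}|k\cdot\omega|^{-\beta}\le C\prod_{k\in J}|k|^\tau\quad\text{for all linearly independent }J\subset\mathbb Z^m.\tag{$D_\beta$}$$
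This condition holds for almost every translate of an arbitrary law of $\omega$, even a law carried by a curve. It holds for uniformly Diophantine frequencies, as on a KAM Cantor set. It also holds when $m=2$, $\omega_1\neq0$ is fixed and $\omega_2$ is uniform on an interval, as in the simulations of [3].

**(C)** Here $m=2$ and $\eta$ need not be constant. The functions $\eta,h,v$ depend smoothly on a parameter $\lambda$, which has a bounded density on a compact interval, and
$$\eta_1>0,\qquad \partial_\lambda(\eta_2/\eta_1)>0 .$$
No smallness is assumed. If the base flow is phase locked, we start on a measurably chosen closed orbit, and (2) holds with one base frequency. For almost every other $\lambda$, (2) holds after a smooth change of coordinates (Section S2).

In (B) and (C) we replace $h$ by $h+c$, where $c$ is a nonrandom constant. Our statements hold for Lebesgue almost every $c$ and involve no averaging over $c$.

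***A single epicycle*** shows the mechanism. The event $R_n>x$ means $|\Omega_n|<A_n/x$, so its probability is governed by the density of $\Omega_n$ at zero. Define measures on $[0,1]$ by
$$\int g\,d\Pi_n=\lim_{\delta\to0}\frac{\mathrm E[g(A_n);\,|\Omega_n|\le\delta]}{2\delta},\qquad \Pi=\sum_n\Pi_n,\qquad M_r=\int A^r\,\Pi(dA),\tag{3}$$
where $g$ is continuous. Adding the contributions of the epicycles suggests a tail $2M_1/x$.

It is not evident that $M_1$ is finite. Near a base resonance $k\cdot\omega=0$, the phase $\Phi$ is large and $u$ spreads over many harmonics. The norm of $\Phi$ typically has infinite mean itself, while for a general smooth phase $\sum A_n$ can grow like the $m/2$-th power of that norm [5]. Our central estimate is that, nevertheless,
$$\mathrm E\sum_nA_n^s<\infty\quad\text{for some }s\in(0,1).\tag{4}$$

***The distribution of the trajectory size*** follows from this estimate. Let $Z=\sum R_n-\max R_n$.

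**Theorem 1.** *In ensemble (A), and in ensembles (B) and (C) for almost every $c$, the limits (3) exist, $K=2M_1$ is finite, and $\sum R_n<\infty$ almost surely. Moreover,*
$$\lim_{x\to\infty}x\,\mathbb P[\sigma_\infty>x]=K,\qquad \lim_{x\to\infty}x\,\mathbb P[Z>x]=0 .$$

When $K>0$, a path conditioned to be large is therefore close to one circle, relative to its size, for all time. The diameter has tail constant $2K$. By Feller's weak law [6], the average of $L$ independent sizes, divided by $\ln L$, tends to $K$ in probability.

***Growth of the trajectory size*** can be treated for many notions of size at once. Let $S$ be a continuous seminorm on the complex space $C([0,1],\mathbb C)$ that vanishes on constants. Put
$$S_T=S\big(t\mapsto p(Tt)\big),\qquad F(z)=S\big(t\mapsto (e^{izt}-1)/z\big).$$
Then $F$ extends continuously to zero, and $F(z)\le C\min(1,1/|z|)$. Examples of $S_T$ are $\sigma_T$, $|\Delta_T|$ and the diameter up to time $T$.

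**Theorem 2.** *Under the hypotheses of Theorem 1, for every such $S$ and any initial phases, as $T\to\infty$,*
$$T\,\mathbb P[S_T>yT]\to G(y)=\int\mathrm{Leb}\{z:AF(z)>y\}\,\Pi(dA)\tag{5}$$
*at each continuity point $y>0$ of $G$. Also,*
$$T^{1-r}\,\mathrm E[S_T^r]\to M_r\int_{\mathbb R}F^r\quad(r>1),\tag{6}$$
$$\mathrm E[S_T]=M_1\int_{-T}^TF+o(\ln T).\tag{7}$$

For $|\Delta_T|$ we have $F=|2\sin(z/2)/z|$, and for $\sigma_T$ we have $F^2=z^{-2}-4z^{-4}\sin^2(z/2)$. Hence
$$\frac{\mathrm E\,\sigma_T}{\ln T}\to K,\qquad \frac{\mathrm E|\Delta_T|}{\ln T}\to\frac{4K}{\pi},\qquad \frac{\mathrm E\,\sigma_T^2}{T}\to\frac{\pi M_2}{3},\qquad \frac{\mathrm E|\Delta_T|^2}{T}\to2\pi M_2 .$$
The ratio 6 between the last two limits, derived as an approximation in [3], is thus exact.

***The constants*** are explicit. In (A),
$$M_r=\sum_n\int A_n(\omega)^r\rho(\omega,-n\cdot\omega)\,d\omega.\tag{8}$$
Here $K>0$ as soon as $v_n\ne0$ for one $n$ whose hyperplane $\Omega_n=0$ meets the interior of $\{\rho>0\}$. This recovers the main result of [3] under a condition on $v$ itself.

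Next let one parameter $\lambda$ have density $\rho$. Let $N$ be a set on which $\omega$ and $h_0$ agree with $C^1$ functions of $\lambda$. For almost every $c$, the contribution of $N$ to $M_r$ is
$$\sum_n\ \sum_{\lambda\in N:\ \Omega_n(\lambda)=0}\frac{\rho(\lambda)A_n(\lambda)^r}{|\Omega_n'(\lambda)|}.\tag{9}$$
If some such $N$ has positive probability, with $\omega,\omega'$ linearly independent and all $A_n\ne0$ on it, then $K>0$ for almost every $c$. In (C) it suffices that, with positive probability, the base is quasiperiodic and no $A_n$ vanishes.

***An example with a heavier tail*** shows that the exponent $1/2$ in (B) cannot be lowered.

**Theorem 3.** *If (B) is weakened to $(D_\beta)$ with $0<\beta\le1/2$, then for almost every $c$,*
$$\mathbb P[\sigma_\infty>x]=O(x^{-2\beta}\ln^2x).$$
*Conversely, let $0<\gamma<1/2$, let $\lambda$ be uniform on $(0,1)$, and take*
$$\omega=(1,\lambda^{1/\gamma}),\qquad h=c+\cos\theta_2,\qquad v=v(\theta_1),\quad v_0\ne0 .$$
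*Then $(D_\beta)$ holds for all $\beta<\gamma$, and $\liminf_{x\to\infty}x^{2\gamma}\,\mathbb P[\sigma_\infty>x]>0$ for every $|c|<1$.*

For instance, the analytic family $\omega_2=\lambda^3$ has tail $x^{-2/3+o(1)}$ for almost every $|c|<1$.

***In conclusion,*** the resonance measure $\Pi$ determines the tail of the trajectory size, its cutoff at finite time and the growth of its moments. The fair price of a game of duration $T$ is $K\ln T$ to leading order, and phase locking leaves the form of these laws unchanged. Two limitations remain. In (B) and (C) we do not identify the exceptional offsets $c$. For nonlinear base flows with $m\ge3$, we cover only parameter sets that reduce to (B), such as uniform KAM sets.

---

## Supplementary material

Constants $C$ may change from line to line. We write $a\asymp b$ for $a/C\le b\le Ca$.

### S1. Details of the amplitude estimate for linear flows

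Under $(D_\beta)$, the sum $\sum_{k\neq0}|k|^{-\tau-m-1}|k\cdot\omega|^{-\beta}$ has finite mean, so $\omega$ is almost surely Diophantine. By Jensen's inequality we may assume $\beta<1$.

**Proposition 1.** *Let $h,v$ be as in (B), let $(D_\beta)$ hold with $0<\beta<1$, and let $0<s<2$. There is a random variable $W$ with $\sum A_n^s\le CW^{1-s/2}$ and $\mathrm E\,W^\beta<\infty$.*

For $\beta>1/2$, the choice $s=2-2\beta$ gives (4).

**Proof.** We confine the spectrum of $u$ to an ellipsoid adapted to the small divisors. Fix an integer $\ell$ with $2\ell s/(2-s)>m$, and put
$$w_k=\frac{|k|^{\ell+m}|h_k|}{|k\cdot\omega|},\qquad Q=I+\sum_{k\ne0}w_k^2kk^{\mathsf T},\qquad P=Q^{-1/2},\qquad W=\sqrt{\det Q}.$$
Since $Q\ge I$ and $Q\ge w_k^2kk^{\mathsf T}$, we have $|Pk|\le|k|$ and $w_k|Pk|\le1$. For every multi-index $\nu$ with $1\le|\nu|\le\ell$, it follows that
$$|(P\nabla)^\nu\Phi|\le\sum_{k\neq0} |k|^{-\ell-m}w_k|Pk|^{|\nu|}\le\sum_{k\neq0}|k|^{-m-1}.$$
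The same derivatives of $v$ are bounded. As $\Phi$ is real, those of $u$ also have nonrandom bounds. Parseval's identity gives $\sum A_n^2(1+|Pn|^2)^\ell\le C$. By Hölder's inequality,
$$\sum_nA_n^s\le C\Big(\sum_n(1+|Pn|^2)^{-\ell s/(2-s)}\Big)^{1-s/2}\le CW^{1-s/2}.$$
In the last step we compared the sum with an integral, using $\|P\|\le1$.

The Cauchy–Binet formula and Hadamard's inequality give
$$\det Q\le\sum_J\prod_{k\in J}(|k|w_k)^2,$$
where $J$ runs over linearly independent subsets of $\mathbb Z^m$, including the empty set. Thus $W^\beta\le\sum_J\prod_{k\in J}(|k|w_k)^\beta$. This has finite mean by $(D_\beta)$ and the rapid decay of $h_k$. ∎

**Proposition 2.** *Condition $(D_\beta)$ holds:*

1. *for all $\beta<1$, if $\omega$ has a bounded density of compact support;*
2. *for all $\beta<1$, for almost every translate of any law of $\omega$;*
3. *for all $\beta<\gamma$, if $m=2$, $|\omega_1|\ge1/C$, and the distribution function of $\omega_2/\omega_1$ is $\gamma$-Hölder.*

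**Proof.** Let $\xi$ be uniform on a unit coordinate cube. A surjective homomorphism of tori preserves Haar measure. So for fixed $\omega$, the numbers $k\cdot(\omega+\xi)\bmod1$, $k\in J$, are independent and uniform. Hence $\mathrm E_\xi\prod_{k\in J}|k\cdot(\omega+\xi)|^{-\beta}\le C$, which gives part 1. For part 2, multiply by $\prod_{k\in J}|k|^{-m-1}$, sum over $J$ and use Fubini's theorem.

In part 3, the Hölder condition gives $\mathrm E|k\cdot\omega|^{-\beta}\le C$ for all $k\ne0$. For independent $k,k'$, Cramer's rule gives
$$|\omega_1|\le(|k|+|k'|)\max(|k\cdot\omega|,|k'\cdot\omega|),$$
which reduces a pair of divisors to one. ∎

### S2. Details of the amplitude estimate with phase locking

**Proposition 3.** *In (C), the expansion (2) holds almost surely, and $\mathrm E\sum A_n^{0.9}<\infty$.*

Step 1 below is Yoccoz's estimate [7]. Steps 2 and 3 adapt to general observables the kind of recursion used for $\ln Df$ by Khanin and Teplinsky [8]. Avila and Kocsard [9] proved that the Birkhoff sums in question tend to zero, but we need a rate that can be averaged over parameters. Step 5 follows the tradition of the parameter estimates in [10].

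**Proof.** Let $f=f_\lambda$ be the return map to $\theta_1=0$, written on $\mathbb R/\mathbb Z$. These maps form a compact smooth family with $\partial_\lambda f\ge1/C$. The rotation number $\alpha(\lambda)$ is continuous and nondecreasing. We treat its finitely many integer parts separately. Constants $C$ and $\kappa<1$ will be independent of $\lambda$.

For irrational $\alpha=[a_1,a_2,\dots]$ with convergents $P_j/q_j$, put $\epsilon_j=|q_j\alpha-P_j|$, $\epsilon_{-1}=1$ and $\alpha_j=\epsilon_j/\epsilon_{j-1}$. Then
$$\alpha_j=\frac1{a_{j+1}+\alpha_{j+1}},\qquad \alpha_j\alpha_{j+1}\le\tfrac12,\qquad q_j\asymp(\alpha_0\cdots\alpha_{j-1})^{-1}.$$
Let $I_j(x)$ be the arc from $x$ to $f^{q_j}(x)-P_j$, let $d_j(x)$ be its length, and let $l_j=\max d_j$. The invariant probability $\mu$ gives this arc mass $\epsilon_j$.

We use the following classical facts of Denjoy theory [8,11], whose constants depend only on the variation of $\ln Df$.

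- The arcs $f^kI_{j-1}(x)$, $0\le k<q_j$, and $f^kI_j(x)$, $0\le k<q_{j-1}$, tile the circle.
- $Df^{q_j}\asymp1$, $d_j\le Cd_{j-1}$ and $l_j\le C\kappa^j$.
- $d_{j-1}(x')\asymp d_{j-1}(x)$ for $x'\in I_{j-1}(x)\cup I_j(x)$.
- $Df^k(x)\asymp d_{j-1}(f^kx)/d_{j-1}(x)$ for $|k|\le3q_j$.

*Step 1: derivatives of iterates.* Put $N_k=D\ln Df^k$. The chain rule for the Schwarzian derivative gives, for $0\le k\le3q_j$,
$$|DN_k-N_k^2/2|\le C\sum_{i<k}(Df^i)^2\le Cl_{j-1}/d_{j-1}^2 .$$
Let $x_*$ minimise $d_{j-1}$. Evaluating at a maximum of $|N_k|$ gives $\|N_k\|_\infty\le Cl_{j-1}^{1/2}/d_{j-1}(x_*)$. Every $x$ equals $f^i(y)$ with $y\in I_{j-1}(x_*)$ and $0\le i<2q_j$, and $N_k(x)Df^i(y)=N_{k+i}(y)-N_i(y)$. Therefore
$$|N_k|\le Cl_{j-1}^{1/2}/d_{j-1},\qquad |DN_k|\le Cl_{j-1}/d_{j-1}^2\qquad(0\le k\le q_j).\tag{10}$$

For $\psi$ in a bounded subset of $C^3$, define
$$\psi_j=\sum_{k<q_j}\psi\circ f^k-q_j\!\int\psi\,d\mu,\qquad g_j^{(i)}=\max d_{j-1}^{\,i}|D^i\psi_j| .$$
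We have $D^2f^k=N_kDf^k$ and $D^3f^k=(DN_k+N_k^2)Df^k$. So (10) and the tiling give
$$g_j^{(1)},\,g_j^{(2)}\le C,\qquad g_j^{(3)}\le Cl_{j-1}.\tag{11}$$

*Step 2: ratios of lengths.* By the tiling and the invariance of $\mu$,
$$\int_{I_{j-1}(x)}\psi_j\,d\mu+\int_{I_j(x)}\psi_{j-1}\,d\mu=0 .\tag{12}$$
Dividing by $\epsilon_{j-1}$ yields
$$g_j^{(0)}\le\alpha_jg_{j-1}^{(0)}+Cg_j^{(1)}.\tag{13}$$
The function $\psi=\ln Df$ has mean zero, and (10) gives $g_j^{(1)}\le Cl_{j-1}^{1/2}$ for it. Hence $e_j:=\|\ln Df^{q_j}\|_\infty\le C\kappa^j$, after increasing $\kappa$.

For $\psi=f-\mathrm{id}$, (12) says that the $\mu$-mean of $d_j$ over $I_{j-1}(x)$ is $\alpha_j$ times the $\mu$-mean of $d_{j-1}$ over $I_j(x)$. Since $|Dd_j|\le Ce_j$,
$$d_j/d_{j-1}\le\alpha_j(1+Ce_{j-1})+Ce_j\le\bar\alpha_j:=\alpha_j+C_0\kappa^j\tag{14}$$
for a fixed $C_0\ge1$. In particular, $l_{j-1}\le L_j:=\bar\alpha_0\cdots\bar\alpha_{j-1}$.

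*Step 3: Birkhoff sums.* Apply the mean value theorem to the identity
$$\psi_j\circ f^{q_{j-1}}-\psi_j=\psi_{j-1}\circ f^{q_j}-\psi_{j-1}$$
and to its derivative. In the derivative, $Df^{q_j}$ and $Df^{q_{j-1}}$ are $1+O(\kappa^j)$. Also, $d_{j-2}$ varies by a factor $1+O(\kappa^j)$ on $I_j(x)$. For $i=1,2$ this bounds $d_{j-1}(x)^i|D^i\psi_j|$ at some point of $I_{j-1}(x)$, and moving from that point to $x$ costs at most $Cg_j^{(i+1)}$. Using (11), (14) and $\bar\alpha_j\le1+C_0\kappa^j$, we get for $j\ge2$
$$g_j^{(1)}\le(1+C\kappa^j)\bar\alpha_{j-1}g_{j-1}^{(1)}+Cg_j^{(2)},$$
$$g_j^{(2)}\le(1+C\kappa^j)\bar\alpha_{j-1}g_{j-1}^{(2)}+C\kappa^j\big(g_j^{(1)}+\bar\alpha_{j-1}g_{j-1}^{(1)}\big)+CL_j .$$
Put $\Gamma_j=1+\max_{1\le i\le j}g_i^{(2)}/L_i$. The first inequality gives $g_j^{(1)}/L_j\le Cj\Gamma_j$. The second then gives $\Gamma_j\le(1+Cj\kappa^j)\Gamma_{j-1}+C$ for all $j$ beyond a fixed index. The earlier $\Gamma_j$ are bounded by (11), because $\bar\alpha_i\ge\kappa^i$. Thus $\Gamma_j\le Cj$ and $g_j^{(1)}\le Cj^2L_j$. Iterating (13), we obtain
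$$\|\psi_j\|_\infty+l_j\le CB_j,\qquad B_j=(j+1)^2\sum_{i=0}^j\ \prod_{0\le k\le j,\ k\ne i}\bar\alpha_k .\tag{15}$$
Note that $B_j$ depends only on $\alpha$.

*Step 4: averaging over $\alpha$.* We claim that
$$\sum_j\int_0^1q_j^{0.55}(B_j/\alpha_j)^{0.75}\,d\alpha<\infty.\tag{16}$$
Apart from a power of $j+1$, the $i$-th summand of $B_j$ contributes at most
$$C\,2^{-j/10}\prod_{k\in\{i,j\}}\alpha_k^{-0.75}\prod_{k<j,\ k\ne i}\big(1+(C_0\kappa^k/\alpha_k)^{0.75}\big)$$
to the integrand. Here we used $\prod_{k<j,\,k\ne i}\alpha_k^{0.2}\le C2^{-j/10}$.

Given the earlier partial quotients, the Lebesgue probability that $a_{k+1}=a$ is at most $2/a^2$ [12]. Hence $\int\prod_{k\in J}\alpha_k^{-0.75}\,d\alpha\le C^{|J|}$ for every finite set $J$ of indices. Expanding the product bounds the integral by $C2^{-j/10}\prod_k(1+C\kappa^{0.75k})$. This proves (16).

*Step 5: from $\alpha$ to $\lambda$.* Write $P/q=P_j/q_j$ and suppose $P/q<\alpha(\lambda)$; the other case is symmetric. Let $\tilde f=f_{\lambda'}$ with $\lambda'<\lambda$, and suppose $\tilde f^q(y)\ge y+P$.

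The points $z_k=f^{q-k}\tilde f^k(y)$, $0\le k\le q$, decrease and lie in $I_j(y)+P$. The map $f^{k-q}$ sends $[z_k,z_{k-1}]$ to an interval of length at least $(\lambda-\lambda')/C$. So
$$\lambda-\lambda'\le C(z_{k-1}-z_k)\,d_{j-1}(f^{k-q}y)/d_{j-1}(y).$$
Take square roots and sum over $1\le k\le q$. The Cauchy–Schwarz inequality and the tiling give
$$\lambda-\lambda'\le Cq_j^{-2}\,d_j(y)/d_{j-1}(y).\tag{17}$$

Call the set of $\alpha$ with prescribed $a_1,\dots,a_j$ a cylinder. Its length is at least $1/(2q_j^2)$. If both rotation numbers are irrational and in the same cylinder, every $y$ is admissible in (17). The corresponding set of parameters therefore has diameter at most $Cq_j^{-2}$. Open subsets of the irrationals are disjoint unions of cylinders. Hence the law of $\alpha$, restricted to the irrationals, has a bounded density.

Next let $\lambda'$ lie in the locking interval $\Lambda_{P/q}$, and take $y$ periodic for $\tilde f$. Let $\alpha(\lambda)\to P/q$ within a cylinder with this convergent, so that $\alpha_j\to0$. This is possible except for at most two extreme locking intervals. By (14), (15), (17) and $e_j\le C$,
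$$|\Lambda_{P/q}|\le Cq^{-2}\limsup B_j^{0.75}.$$
For $k<j$, $\ln\alpha_k$ varies by at most $C2^{k-j}$ across the cylinder, while $\bar\alpha_j$ is smallest in the limit taken. So the right side is at most a constant times the integral of $B_j^{0.75}$ over the cylinder. By (16),
$$\sum_{P/q}|\Lambda_{P/q}|\,q^{0.55}<\infty.\tag{18}$$

*Step 6: the amplitudes.* By Step 5, almost every unlocked parameter has Diophantine $\alpha$. By the Herman–Yoccoz theorem [7], $f$ is then $C^\infty$ conjugate to a rotation. Solving the cohomological equation for the return time $\tau(x)$ conjugates the base flow to $\dot\theta=\omega=(2\pi/\bar\tau)(1,\alpha)$, where $\bar\tau=\int\tau\,d\mu\asymp1$. This gives (2).

Two bounds on $u$ do not depend on the conjugacy. First, its derivatives along the flow are uniformly bounded. With $w_n=1+|n\cdot\omega|^2$, this gives $\sum A_n^2w_n^6\le C$.

Second, apply (15) to $\psi=\tau$ and to $\psi=\int_0^\tau h\,dt$. In time $q_j\bar\tau$, every point of the original torus returns to within $CB_j$ of its start, and $\Phi$ changes by at most $CB_j$. Hence $u$ changes by at most $CB_j$, and Parseval's identity gives
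$$\sum_nA_n^2\sin^2(\pi n_2\epsilon_j)\le CB_j^2 .$$

Consider a dyadic block $H\le|n_2|<2H$, and choose $j$ with $q_j\le4H<q_{j+1}$. Since $1/2\le q_{j+1}\epsilon_j\le1$, the sum of $A_n^2$ over the block is at most $C(B_jq_{j+1}/H)^2$. Hölder's inequality on the block gives
$$\sum A_n^{0.9}\le\Big(\sum w_n^{-9/11}\Big)^{0.55}\Big(\sum A_n^2\Big)^{0.375}\Big(\sum A_n^2w_n^6\Big)^{0.075}\le CH^{0.55}\Big(\frac{B_jq_{j+1}}H\Big)^{0.75}.$$
The row $n_2=0$ contributes at most $C$. Summing the blocks and using $q_{j+1}/q_j\le2/\alpha_j$, we find
$$\sum_nA_n^{0.9}\le C+C\sum_jq_j^{0.55}(B_j/\alpha_j)^{0.75}.$$
This is integrable over the unlocked parameters, by (16) and the bounded density of $\alpha$.

On a closed orbit in $\Lambda_{P/q}$, the frequencies have spacing $\asymp1/q$. The same Hölder inequality gives $\sum A_n^{0.9}\le Cq^{0.55}$, and (18) finishes the proof. ∎

From now on, the harmonics of a closed orbit are labelled by $\mathbb Z^2$ through a fixed bijection.

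### S3. Statistics of the resonances

**Proposition 4.** *Under the hypotheses of Theorem 1, there is $s\in(0,1)$ for which the following hold.*

*(i) The numbers $b_N=\sup_{\delta>0}\delta^{-1}\sum_{|n|\ge N}\mathrm E[A_n^s;|\Omega_n|\le\delta]$, $N\ge0$, are finite and tend to zero.*

*(ii) There are finite measures $\Pi_n$ such that, for continuous $g$, the measure $\mathrm E[g(A_n);\Omega_n\in dy]-(\int g\,d\Pi_n)\,dy$ has total variation $o(\delta)$ on $[-\delta,\delta]$.*

*(iii) For $n\ne n'$, $\mathbb P[|\Omega_n|\le\delta,\ |\Omega_{n'}|\le\delta]=o(\delta)$.*

**Proof.** In (A), let $U$ be a ball containing the range of $\omega$. Integrating first over $h_0$ gives $b_N\le C\int_U\sum_{|n|\ge N}A_n^s\,d\omega$, so (i) follows from Propositions 1 and 2. The density $\int g(A_n(\omega))\rho(\omega,y-n\cdot\omega)\,d\omega$ is continuous at $y=0$ by dominated convergence. This gives (ii) and (8). The probability in (iii) is $O(\delta^2)$.

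In (B) and (C), write $\Omega_n=c-y_n$, so that $y_n$ and $A_n$ do not depend on $c$. For a finite measure $\nu$, the Hardy–Littlewood inequality states that
$$\mathrm{Leb}\Big\{c:\sup_\delta\delta^{-1}\nu[c-\delta,c+\delta]>\varepsilon\Big\}\le C\nu(\mathbb R)/\varepsilon .$$
So if finite measures decrease to zero, their maximal functions are finite and decrease to zero almost everywhere. By (4) this applies to $\sum_{|n|\ge N}\mathrm E[A_n^s;y_n\in\cdot\,]$, which proves (i). It also applies to $\mathbb P[y_n\in\cdot\,,\ |y_n-y_{n'}|\le1/N]$, which proves (iii).

For (ii), apply Lebesgue's differentiation theorem to $\mathrm E[g(A_n);y_n\in\cdot\,]$ for every polynomial $g$ with rational coefficients. Almost every $c$ is a Lebesgue point of all the absolutely continuous parts and a point of zero density of all the singular parts. Uniform approximation, controlled by the case $g=1$, extends the conclusion to continuous $g$. The derivative is a positive functional of $g$, which defines $\Pi_n$. ∎

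### S4. Derivation of the size asymptotics

**Proof of Theorem 1.** We first add the epicycles in weak $L^1$, in the spirit of Stein and Weiss [13]. Fix $t\in(s,1)$ and put $Y_n=A_n^t/|\Omega_n|\ge R_n$. Splitting according to $2^{-j-1}<A_n\le2^{-j}$ gives
$$\sum_{|n|\ge N}\mathbb P[Y_n>x]\le\sum_{j\ge0}2^{(j+1)s}\,b_N\,\frac{2^{-jt}}x\le\frac{Cb_N}x.\tag{19}$$
Let $Z_N=\sum_{|n|\ge N}R_n$ and $\zeta=2/(1+t)>1$. Since $\sum A_n^2\le1$, Hölder's inequality gives $Z_N^\zeta\le\sum_{|n|\ge N}Y_n^\zeta$. Truncate each $Y_n$ at $x$, and use Markov's inequality with (19):
$$\mathbb P[Z_N>x]\le\frac{Cb_N}x+x^{-\zeta}\int_0^x\zeta y^{\zeta-1}\frac{Cb_N}y\,dy\le\frac{Cb_N}x.\tag{20}$$
In particular, $\sum R_n<\infty$ almost surely. Next,
$$Z\le Z_N+\sum_{n\ne n',\ |n|,|n'|<N}\min(R_n,R_{n'}).$$
By Proposition 4(iii), the finite sum has tail $o(1/x)$. Letting $N\to\infty$ in (20) gives $\mathbb P[Z>x]=o(1/x)$. Together with (19), this yields
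$$\sum_n\mathbb P[R_n>x,\ Z>x]=o(1/x).\tag{21}$$
If two radii exceed $x$, then $Z>x$. Hence
$$\mathbb P[\max R_n>x]=\sum_n\mathbb P[R_n>x]+o(1/x).$$

By Proposition 4(ii), $\delta^{-1}$ times the law of $(A_n,\Omega_n/\delta)$ converges vaguely to $\Pi_n\otimes dz$. With $\delta=1/x$, this gives $x\,\mathbb P[R_n>x]\to2\int A\,d\Pi_n$. By (19) we may sum over $n$, and the sum $K$ is finite. Finally, $\max R_n\le\sigma_\infty\le\max R_n+Z$. ∎

**Proof of Theorem 2.** The $n$-th epicycle has size $X_n=TA_nF(T\Omega_n)\le CR_n$, whatever its phase. By the triangle inequality,
$$|S_T-\max X_n|\le\sum X_n-\max X_n\le CZ .$$
By (21), $\mathbb P[\max X_n>yT]=\sum_n\mathbb P[X_n>yT]+o(1/T)$.

The set $\{(A,z):AF(z)>y\}$ is bounded. If $G$ is continuous at $y$, its boundary is null for each $\Pi_n\otimes dz$. Vague convergence with $\delta=1/T$, summed using (19), proves (5) for $\max X_n$. The bound on $Z$ transfers it to $S_T$.

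We have $S_T\le CT$, and $T\,\mathbb P[S_T>yT]\le C/y$ by (20). For $r>1$, dominated convergence gives
$$T^{1-r}\mathrm E[S_T^r]=\int_0^Cry^{r-1}\,T\,\mathbb P[S_T>yT]\,dy\to\int_0^\infty ry^{r-1}G(y)\,dy=M_r\int F^r .$$
This is (6).

For (7), let $S_T^N$ be the size of the sum of the epicycles with $|n|<N$. Then
$$|S_T-S_T^N|\le\min(CZ_N,C_NT),\qquad \Big|S_T^N-\sum_{|n|<N}X_n\Big|\le\min(CZ,C_NT).$$
Integrating the tails of $Z_N$ and $Z$ gives
$$\Big|\mathrm E\,S_T-\sum_{|n|<N}\mathrm E\,X_n\Big|\le Cb_N\ln T+o(\ln T).$$
In $\mathrm E\,X_n$, the region $|\Omega_n|>1$ contributes $O(1)$. On $[-1,1]$, use $TF(Ty)\le C\min(T,1/|y|)$ and apply Proposition 4(ii) on dyadic intervals. This gives
$$\mathrm E\,X_n=\int A\,d\Pi_n\int_{-T}^TF+o(\ln T).$$
Divide by $\ln T$, let $T\to\infty$, and then let $N\to\infty$. ∎

**Proof of Theorem 3.** Fix a sample and vary $c$. The set where $|\Omega_n|<A_n/x$ for some $n$ has length at most $2\sum A_n/x$. Over its complement, $\int\sigma_\infty^2\,dc\le2x\sum A_n$. Chebyshev's inequality gives
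$$\mathrm{Leb}\{c:\sigma_\infty>x\}\le\frac4x\sum_nA_n .$$
By Proposition 1 with $s=1$, for any unit interval $I$,
$$\int_I\mathbb P[\sigma_\infty>x]\,dc\le\mathrm E\min(1,CW^{1/2}/x)\le Cx^{-2\beta}.$$
So $\sum_{j\ge1}j^{-2}2^{2\beta j}\,\mathbb P[\sigma_\infty>2^j]$ is finite for almost every $c$. This proves the upper bound.

In the example, $(D_\beta)$ follows from Proposition 2. Put $z=1/\omega_2$. Then $A_{(0,j)}=|v_0J_j(z)|$, where $J_j$ is the Bessel function, and $\Omega_{(0,j)}=c+j/z$. Take $j=\lfloor-cz\rfloor$ and define $\vartheta\in(0,\pi)$ by $\cos\vartheta=j/z$. As $z\to\infty$, $\vartheta$ stays away from $0$ and $\pi$. Stationary phase in the integral for the Bessel function gives
$$J_{j+i}(z)=\Big(\frac{2}{\pi z\sin\vartheta}\Big)^{1/2}\cos(\chi-i\vartheta)+O(z^{-3/2}),\qquad i=0,1,$$
where $\chi=z\sin\vartheta-j\vartheta-\pi/4$.

Since $\cos^2\chi+\cos^2(\chi-\vartheta)\ge1-|\cos\vartheta|$, we have $J_j^2+J_{j+1}^2\ge1/(Cz)$. Both corresponding frequencies are at most $1/z$ in modulus. Hence $\sigma_\infty^2\ge z/C=\lambda^{-1/\gamma}/C$ for almost all small $\lambda$, which proves the lower bound. ∎

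### S5. Positivity of the constant

*Ensemble (A).* Replacing $\omega$ by $\omega/t$ multiplies $\Phi$ by $t$. For Diophantine $\omega$, the function $t\mapsto u_n(\omega/t)$ therefore extends to an entire function with value $v_n$ at $t=0$. If $v_n\ne0$, then $A_n$ has countably many zeros on almost every ray. Thus $A_n>0$ almost everywhere, and (8) gives the stated criterion.

*One parameter.* Formula (9) is the change of variables formula for $\lambda\mapsto\Omega_n(\lambda)$. Critical points contribute a singular measure, by Sard's theorem, and its derivative vanishes for almost every $c$.

To prove positivity, assume without loss that $\rho>0$ on $N$, and let $\lambda_0\in N$ be a density point. Choose a vector $e\perp\omega(\lambda_0)$ with $e\cdot\omega'(\lambda_0)=1$. Let $n_j$ be a lattice point nearest to $je$. The functions $y\mapsto\Omega_{n_j}(\lambda_0+y/j)-c$ are bounded at $y=0$, and their derivatives tend to $1$ locally uniformly. Their values on the rescaled set $N$ therefore fill any bounded interval up to measure $o(1)$. So for almost every $c$, the sum (9) has a positive term.

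*Ensemble (C).* It remains to find such a set $N$. Let $H$ be one of $h,\eta_1,\eta_2$, whose means are $h_0,\omega_1,\omega_2$. At a Diophantine parameter $\lambda$, we can write $H_\lambda=\bar H(\lambda)+\eta_\lambda\cdot\nabla\Psi$ with $\Psi$ smooth. Averaging $H_{\lambda'}-\eta_{\lambda'}\cdot\nabla\Psi$ over the invariant measure at another such parameter $\lambda'$ gives
$$\bar H(\lambda')-\bar H(\lambda)=O(|\lambda'-\lambda|).$$
A function with this property at each point of a measurable set agrees with a $C^1$ function outside a subset of arbitrarily small measure [14].

Finally, $(\omega_2/\omega_1)'\ne0$ almost surely on the resulting set. Indeed, the critical values form a null set, and $\alpha=\omega_2/\omega_1$ has a density there by Step 5 of Section S2. Hence $\omega$ and $\omega'$ are linearly independent, as required.
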